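\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\intr{\int_{\R^3}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Radial minimizers of the Schr\"odinger-Poisson-Slater energy]
{Radial minimizers of the Schr\"odinger-Poisson-Slater energy
in the whole range $2<p<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, as $\la\to0$ and for every $p\in(2,3)$, the radial minimizers associated with the equation
$$-\Delta u+u+\la\Big(u^2\star\frac1{4\pi|x|}\Big)u=|u|^{p-2}u\quad\mbox{in }\R^3.$$
Ruiz proved that for $p>18/7$ they blow up with a profile that solves the static equation, and suggested that for $p<18/7$ they are bounded and concentrate on one sphere. We show that the blow-up occurs for all $p\in(2,3)$. Exactly when $p<14/5$, the core is surrounded by a logarithmically growing number of spherical shells, whose radii approach a geometric progression with an explicit ratio. The limit profile belongs to $L^2$ if and only if $p\ge14/5$. For $p<18/7$ there is a continuum of limit profiles.
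\end{abstract}

\maketitle

\section{Introduction}

If the exchange term of the Hartree-Fock equations is replaced with Slater's local approximation \cite{slater}, and the orbitals with a single wave function, one arrives at the Schr\"odinger-Poisson-Slater equation:
\begin{equation}\label{sps}
-\Delta u+u+\la\phi_uu=|u|^{p-2}u\ \mbox{ in }\R^3,\qquad \phi_u=u^2\star\frac1{4\pi|x|}.
\end{equation}
We take $\la>0$ and $p\in(2,3)$, a range that contains Slater's exponent $8/3$. The energy of \eqref{sps} is
$$I_\la(u)=\frac12\intr(|\nabla u|^2+u^2)+\frac\la4\intr\phi_uu^2-\frac1p\intr|u|^p.$$
By \cite{JFA}, $I_\la$ has a minimum on the space $H^1_r$ of radial $H^1$ functions, which is negative for small $\la$. Minimizers have constant sign, and $u_\la$ will denote any positive one. Our subject is the shape of $u_\la$ as $\la\to0$.

This is the question that motivates Ruiz's paper \cite{ruiz} (our $\la$ is $4\pi$ times the one used there). Following that paper, set
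\begin{equation}\label{scale}
\e=\la^{\frac{p-2}{4(3-p)}},\qquad v_\e(x)=\e^{\frac2{p-2}}u_\la(\e x).
\end{equation}
Then $v_\e$ minimizes on $H^1_r$ the functional
$$J_\e(v)=\frac12\intr(|\nabla v|^2+\e^2v^2)+\frac14\intr\phi_vv^2-\frac1p\intr|v|^p,$$
and $J_\e(v_\e)=\e^{\frac{6-p}{p-2}}I_\la(u_\la)$. The value $\e=0$ corresponds to the static equation
\begin{equation}\label{static}
-\Delta v+\phi_vv=v^{p-1},
\end{equation}
with energy space $E=\{v\in D^{1,2}(\R^3):\int\phi_vv^2<\infty\}$. From a weighted lower bound for the Coulomb energy, Ruiz deduced that the radial subspace $E_r$ embeds in $L^p$ for $18/7<p\le6$. He then proved that, \emph{if $18/7<p<3$, the functional $J_0$ has a negative minimum on $E_r$, and every sequence $\la\to0$ has a subsequence along which $v_\e$ converges in $E$ to a minimizer} \cite[Theorems 1.3 and 1.4]{ruiz}.

The embedding is false for $p<18/7$ \cite{ruiz}, and also for $p=18/7$, as shown by Mercuri, Moroz and Van Schaftingen \cite{mmvs}. Accordingly, the variational theory of \eqref{static} developed since then is confined to $p>18/7$; see \cite{bgmmvs,ir,mmvs,mp,perera}. For $p<18/7$, D'Aprile and Wei \cite{dw} and Ruiz \cite{M3AS} had constructed solutions of \eqref{sps} that concentrate on one sphere and stay bounded in $L^\infty$. Two expectations are expressed in \cite[Section 1]{ruiz}: that these solutions are the radial minimizers when $p<18/7$, and that the minimizers of $J_0$ are not in $L^2$ when $18/7<p<3$. To our knowledge both have remained open. (Square integrability of static solutions is also at issue in \cite[Theorem 0.2]{bg}.)

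We show that the first expectation fails for every $p<18/7$, and that the second is correct precisely for $p<14/5$. Put
$$\beta=\max\Big\{0,\frac{14-5p}{10-3p}\Big\},$$
and write $X\asymp Y$ when $X/Y$ lies between two positive constants.

\begin{theorem}\label{t1}
Let $p\in(2,3)$. Every sequence $\la\to0$ has a subsequence along which $v_\e$ converges, uniformly in $\R^3$, to a positive radial classical solution $v$ of \eqref{static}. In particular,
$$\|u_\la\|_{L^\infty}\asymp\la^{-\frac1{2(3-p)}}.$$
Each such limit satisfies $\int_{B(0,R)}v^2\asymp R^\beta$ for $R\ge1$, and
$$v\in E\iff p>\frac{18}7,\qquad v\in L^2(\R^3)\iff p\ge\frac{14}5.$$
For $p\in(18/7,3)$, the last equivalence holds for all minimizers of $J_0|_{E_r}$.
\end{theorem}

The infinite mass is carried by thin concentric shells. To locate them, let $p<14/5$ and let $\tau>1$ be the unique solution of
\begin{equation}\label{tau}
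\tau^{1/2}-\tau^{-1/2}=(1-\theta)\,\frac{\tau^\theta-\tau^{-\theta}}\theta,\qquad\theta=\frac{18-7p}{2(10-3p)}.
\end{equation}
For $p=18/7$ the right-hand side is read as $2\log\tau$. For $p=8/3$ one finds $\tau=(1+\sqrt2)^6$. Local maxima of radial functions are always understood in the variable $r=|x|$.

\begin{theorem}\label{t2}
Let $\mathcal N(\la)$ be the number of local maxima of $u_\la$. If $14/5\le p<3$, then $\mathcal N(\la)$ stays bounded as $\la\to0$. If $2<p<14/5$, then
$$\mathcal N(\la)=\frac{10-3p}{4(3-p)}\,\frac{\log(1/\la)}{\log\tau}+O(1).$$
In this case there are $R_0,c,C>0$ such that, for small $\la$, the local maxima $r_0<\dots<r_n$ of $v_\e$ in $[R_0,\infty)$ satisfy $r_k\asymp\tau^k$, $\e r_n\asymp1/\la$ and
$$\Big|\frac{r_k}{r_{k-1}}-\tau\Big|\le
\begin{cases}
Ce^{-ck}&\mbox{if }2<p<18/7,\\
C(e^{-ck}+n^{-1/2})&\mbox{if }p=18/7,\\
C(e^{-ck}+e^{-c(n-k)})&\mbox{if }18/7<p<14/5.
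\end{cases}$$
\end{theorem}

For $p\le18/7$ we also determine the energy and the outer shells. Let $Q_\mu\in H^1(\R)$ be the positive even solution of $-Q''+\mu Q=Q^{p-1}$. The positive constants $K$, $L$, $\Omega$ below depend only on $p$; they are given in Lemma \ref{lf} and \eqref{const}.

\begin{theorem}\label{t3}
Let $2<p\le18/7$. As $\la\to0$,
$$\min_{H^1_r}I_\la=
\begin{cases}
-\dfrac{4\pi(p-2)}{18-7p}\,K^{\frac{14-5p}{2(p-2)}}\,\la^{-2}+O\big(\la^{-\frac{6-p}{4(3-p)}}\big)&\mbox{if }p<18/7,\\[3mm]
-\dfrac{4\pi K}3\,\la^{-2}\log\dfrac1\la+O(\la^{-2})&\mbox{if }p=18/7.
\end{cases}$$
Moreover, if $\rho_0>\rho_1>\cdots$ are the local maxima of $u_\la$, numbered from the outside, then for each fixed $i\ge0$,
$$\la\rho_i\to L\tau^{-i},\qquad u_\la(\rho_i+\cdot)\to Q_{\Omega\tau^{(1-\beta)i}}\ \mbox{ in }C^2_{loc}(\R).$$
\end{theorem}

When $p<18/7$, the position of the outermost shell is transmitted through the whole progression down to the core. As a result, the subsequence in Theorem \ref{t1} cannot be avoided.

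\begin{theorem}\label{t4}
Let $2<p<14/5$. For each limit $v$ in Theorem \ref{t1} there is $\alpha\in[1,\tau)$ such that the successive local maxima of $v$, suitably numbered, satisfy $\bar r_k/\tau^k\to\alpha$. If $p<18/7$, every $\alpha\in[1,\tau)$ occurs. Hence for $p<18/7$ the family $v_\e$ has a continuum of limit points, however the minimizers are chosen.
\end{theorem}

We add two shorter results on functions without symmetry. The first removes the restriction $p>18/7$ from \cite[Theorem 1.7(2)]{ruiz}.

\begin{theorem}\label{t5}
Let $p\in(2,3)$ and $R>0$. For small $\la$, no minimizer of $I_\la$ on $H^1_0(B(0,R))$ is radial.
\end{theorem}

The second concerns the lower bound for the Coulomb energy. Given $N\ge3$ and a measurable $W\ge0$, let $\mathcal C(W)\in[0,\infty]$ be the best constant in
\begin{equation}\label{weight}
\Big(\int_{\R^N}Wu^2\Big)^2\le\mathcal C(W)\int_{\R^N}\int_{\R^N}\frac{u^2(x)u^2(y)}{|x-y|^{N-2}}\,dx\,dy.
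\end{equation}
By \cite[Theorem 1.1]{ruiz}, it is finite for $W=|x|^{-\frac{N-2}2}(1+|\log|x||)^{-\gamma}$ with $\gamma>1/2$. A more general sufficient condition, and a different necessary one, are given in \cite[Section 3]{mmvs}. The exact condition follows from the classical duality for the capacity of a function, which goes back to Choquet and Fuglede (see \cite{fuglede}); we claim no novelty for that principle.

\begin{theorem}\label{t6}
With $c_N=(N-2)|S^{N-1}|$ and $\inf\emptyset=\infty$,
$$c_N\,\mathcal C(W)=\inf\Big\{\int_{\R^N}|\nabla\psi|^2:\ \psi\in D^{1,2}(\R^N),\ \psi\ge W\mbox{ a.e.}\Big\}.$$
If $W$ is radial and $W_k$ is its essential supremum on $\{2^k\le|x|<2^{k+1}\}$, then $\mathcal C(W)\asymp\sum_{k\in\mathbb Z}2^{k(N-2)}W_k^2$, with constants depending only on $N$.
\end{theorem}

The idea of modelling a shell on a one-dimensional soliton comes from \cite{amn,dw,M3AS}. What allows us to handle an unbounded number of shells is that, when they are parametrized by the masses they enclose, the reduced problem can be solved exactly. We do not address the uniqueness of minimizers.

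Section 2 contains the radial formulation and a priori bounds valid for all positive radial solutions. The reduced problem is solved in Section 3. Theorems \ref{t1}--\ref{t4} are proved in Section 4, and Theorems \ref{t5} and \ref{t6} in Section 5.

\section{Preliminaries}

In Sections 2--4, $c$ and $C$ are positive constants that depend only on $p$, and $\e$ is small. Let $a=\frac{2(p-2)}{6-p}\in(0,\frac23)$. A direct computation gives
\begin{equation}\label{expo}
a(2-\beta)\ge1-\beta,\qquad(p-2)(5-3\beta)\ge4(1-\beta),
\end{equation}
with equalities if $p\le14/5$.

To a radial function $v$ we associate
$$w(r)=rv(r),\qquad M(r)=\int_0^rw^2,\qquad\phi=\phi_v,\qquad\omega=\e^2+\phi.$$
By Newton's theorem,
\begin{equation}\label{newton}
\phi(r)=\int_0^\infty\frac{w^2(s)}{\max\{r,s\}}\,ds=\int_r^\infty\frac{M(s)}{s^2}\,ds.
\end{equation}
Thus $\omega$ is nonincreasing and $\omega(r)\ge M(r)/r$. Write
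$$D(f,g)=\int_0^\infty\!\!\int_0^\infty\frac{f(r)g(s)}{\max\{r,s\}}\,dr\,ds,$$
so that $D(w^2,w^2)=2\int_0^\infty Mw^2/r=\int_0^\infty M^2/r^2$. The map $v\mapsto w$ is an isomorphism from $H^1_r$ onto $H^1_0(0,\infty)$, and $J_\e(v)=4\pi F_\e(w)$, where
$$F_\e(w)=\frac{\e^2}2M(\infty)+\int_0^\infty\mathcal E\,dr,\qquad
\mathcal E=\frac12w'^2+\frac{Mw^2}{2r}-\frac1pr^{2-p}|w|^p.$$
Positive critical points of $J_\e$ are smooth and satisfy
\begin{equation}\label{ode}
-\Delta v+\omega v=v^{p-1},\quad\mbox{that is,}\quad w''=(\omega-v^{p-2})w.
\end{equation}

Competitors will be built by adding densities. If $z=(z_1^2+z_2^2)^{1/2}$ with $z_1,z_2\in H^1_0(0,\infty)$, then $z'^2\le z_1'^2+z_2'^2$ and $z^p\ge|z_1|^p+|z_2|^p$. Therefore, whatever the supports,
\begin{equation}\label{glue}
F_\e(z)\le F_\e(z_1)+F_\e(z_2)+\tfrac12D(z_1^2,z_2^2).
\end{equation}

Let $Q=Q_1$ and $\sigma=\int_\R Q^2$. Explicitly,
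$$Q(y)=\Big(\frac p2\Big)^{\frac1{p-2}}\cosh^{-\frac2{p-2}}\Big(\frac{p-2}2y\Big),\qquad Q_\mu(y)=\mu^{\frac1{p-2}}Q(\sqrt\mu\,y),$$
and $\int Q_\mu^2=\sigma\mu^{1/a}$. We use the sharp one-dimensional Gagliardo-Nirenberg inequality of Sz.-Nagy \cite{nagy} in the following form: if $\rho,m>0$, $z\in H^1(\R)$ and $\int z^2\le m$, then
\begin{equation}\label{nagy}
\int_\R\Big(\frac12z'^2-\frac1p\rho^{2-p}|z|^p\Big)\ge-\frac m{2(1+a)}\Big(\frac m{\sigma\rho^2}\Big)^a.
\end{equation}
Equality holds for $z=\rho Q_\mu$ with $\mu=(m/(\sigma\rho^2))^a$, which has $\int z^2=m$.

\begin{proposition}\label{bounds}
Let $p\in(2,3)$, $\e\ge0$, and let $v\in E_r$ be a positive solution of \eqref{ode}. Then
$$M(r)\le C\min\{r^3,r^\beta\},\qquad\phi(r)+v(r)^{p-2}\le C(1+r)^{\beta-1},$$
and $w(r)^2\le Cr^{(3\beta-1)/2}$ for $r\ge1$.
\end{proposition}

\begin{proof}
We start with a comparison of a kind familiar in Thomas-Fermi-von Weizs\"acker theory (cf.\ \cite{lieb}). Both $v$ and $\phi$ vanish at infinity. At a positive maximum of $v-\phi$ we have $0\le-\Delta(v-\phi)\le v^{p-1}-v^2$, so $v\le1$ there. Hence $v\le\phi+1$ everywhere. At a maximum of $v$ we get $v^{p-2}\ge\phi\ge v-1$. Since $p<3$, this gives $v\le C$, and so $M(r)\le Cr^3$.

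Let $R\ge1$ and $m=M(2R)$. Take a cut-off $0\le\chi\le1$ supported in $[R/4,2R]$, with $\chi=1$ on $[R/2,R]$ and $|\chi'|\le C/R$, and put $z=\chi w$. Testing \eqref{ode} with $\chi^2w$,
$$\int(z'^2+\omega z^2)=\int v^{p-2}z^2+\int\chi'^2w^2.$$
We have $\int_{R/4}^{2R}v^2dr\le16m/R^2$ and $\|z\|_\infty^2\le\|z\|_2\|z'\|_2$. By the inequalities of H\"older and Young,
$$\int v^{p-2}z^2\le C\Big(\frac m{R^2}\Big)^{\frac{p-2}2}\|z\|_\infty^{p-2}\|z\|_2^{4-p}\le\frac12\int z'^2+C\Big(\frac m{R^2}\Big)^a\int z^2.$$
As $\omega\ge m/(2R)$ on the support of $z$, we obtain
\begin{equation}\label{cacc}
\frac12\int z'^2+\frac m{2R}\int z^2\le C\Big(\frac m{R^2}\Big)^a\int z^2+\frac{Cm}{R^2}.
\end{equation}
If $m\ge\Lambda R^\beta$, then $(m/R^2)^a\le\Lambda^{a-1}m/R$ by \eqref{expo}. For a large fixed $\Lambda$, \eqref{cacc} then gives $\int z^2\le C/R$. So in every case
$$M(R)\le\max\{\Lambda R^\beta,\ M(R/2)+C/R\},$$
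and induction over $R=2^j$ yields $M(R)\le CR^\beta$. The bound on $\phi$ follows from \eqref{newton}.

Now $\int z^2\le CR^\beta$, and \eqref{cacc} gives $\int z'^2\le CR^{2\beta-1}$. Hence $w(R)^4\le CR^{3\beta-1}$, that is, $v(R)^4\le CR^{3\beta-5}$. We conclude by \eqref{expo}.
\end{proof}

\section{A lower bound for the energy of a shell}

In this section $2<p<14/5$, which means $a<1/2$. Set
$$b=\frac a{1-2a}=\frac{2(p-2)}{14-5p},\qquad\kappa=\frac{4a}{1+a}.$$
Then $\beta=1/(1+b)$, and $b-1$ has the sign of $p-18/7$.

Consider a thin shell of radius $r$, across which $M$ increases from $A\ge0$ to $B>A$. In view of \eqref{nagy}, we assign to it the energy
$$G(A,B,r)=\frac{B^2-A^2}{4r}-\frac{B-A}{2(1+a)}\Big(\frac{B-A}{\sigma r^2}\Big)^a.$$
Define
$$\mu(A,B)=\Big(\frac{\kappa^2(B-A)}{\sigma(A+B)^2}\Big)^b,\qquad\rho(A,B)=\frac{A+B}{\kappa\,\mu(A,B)}.$$
These functions are homogeneous of degrees $-b$ and $1+b$. They satisfy $\mu=((B-A)/(\sigma\rho^2))^a$, whence
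\begin{equation}\label{Gx}
G(A,B,\rho e^x)=\frac{(B-A)\mu}{2(1+a)}\big(2ae^{-x}-e^{-2ax}\big).
\end{equation}
Because $2a<1$, the only critical point of the right-hand side is $x=0$, and it is a nondegenerate global minimum. The minimum value is
$$G_*(A,B)=-\frac{(B-A)\,\mu(A,B)}{2(1+3b)}.$$
For $B=e^{2s}A$ this can be rewritten as
\begin{equation}\label{Gf}
G_*(A,B)=-\frac{f(s)}2\int_A^B\frac{dt}{t^b},\qquad
f(s)=\frac{\sinh s}{(1+3b)S(s)}\Big(\frac{\kappa^2\sinh s}{2\sigma\cosh^2s}\Big)^b,
\end{equation}
where $S(s)=\sinh((1-b)s)/(1-b)$, and $S(s)=s$ if $b=1$. The integrals in \eqref{Gf} add up over consecutive shells. So the best arrangement of shells is found by maximizing $f$.

\begin{lemma}\label{lf}
The function $f$ has exactly one critical point $s_*$ in $(0,\infty)$. It is a global maximum, $f''(s_*)<0$, and $\tau=e^{2(1+b)s_*}$ is the unique solution of \eqref{tau} in $(1,\infty)$. We set $K=f(s_*)$.
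\end{lemma}

\begin{proof}
By the addition formulas,
\begin{align*}
\sinh(2s)\frac{f'(s)}{f(s)}&=1+3b+(1-b)\cosh(2s)-\sinh(2s)\frac{S'(s)}{S(s)}\\
&=1+3b-\frac{\sinh((1+b)s)}{S(s)}.
\end{align*}
The last quotient has positive logarithmic derivative, since $x\coth x$ is increasing and $|1-b|<1+b$. It tends to $1+b$ as $s\to0$ and to $\infty$ as $s\to\infty$. This proves the assertions about $f$. Finally, $\theta=\frac{1-b}{2(1+b)}$, and the substitution $\tau=e^{2(1+b)s}$ turns $\sinh((1+b)s)=(1+3b)S(s)$ into \eqref{tau}.
\end{proof}

We can now define the remaining constants:
\begin{equation}\label{const}
\rho_*=\rho(e^{-2s_*},1),\quad\mu_*=\mu(e^{-2s_*},1),\quad L=\rho_*K^{1+1/b},\quad\Omega=\mu_*/K.
\end{equation}
From \eqref{Gx}, \eqref{Gf} and Lemma \ref{lf} we get the lower bound we need. If $B=e^{2s}A$, and $s$ and $r/B^{1+b}$ stay in a fixed compact subset of $(0,\infty)$, then
\begin{equation}\label{stab}
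G(A,B,r)+\frac K2\int_A^B\frac{dt}{t^b}\ge cB^{1-b}\Big(|s-s_*|+\Big|\log\frac r{\rho_*B^{1+b}}\Big|\Big)^2,
\end{equation}
with $c$ depending also on that compact set. Here we have used that $\log\rho(e^{-2s},1)$ is locally Lipschitz in $s$.

The value $G_*$ is almost attained by a true function.

\begin{lemma}\label{test}
Let $B\ge1$, $0\le A\le e^{-2s_*}B$ and $\rho=\rho(A,B)$. There is $z\in H^1_0(0,\infty)$, supported in $[\rho/2,2\rho]$, with $\int z^2=B-A$ and
$$F_0(z)+\frac A2\int_0^\infty\frac{z^2}r\le G_*(A,B)+CB^{-3b/2}.$$
\end{lemma}

\begin{proof}
Let $\mu=\mu(A,B)\asymp B^{-b}$ and $h=(\rho\sqrt\mu)^{-1}\asymp B^{-1-b/2}$. Fix a cut-off $\xi\in C_0^\infty(1/2,2)$ equal to $1$ near $1$. Let $z$ be the multiple of $\xi(r/\rho)\,\rho\,Q_\mu(r-\rho)$ with $\int z^2=B-A$. In the variable $y=\sqrt\mu(r-\rho)$ we have $r/\rho=1+hy$, and $Q$, $Q'$ decay exponentially. Hence removing the cut-off and the normalizing factor, and replacing $r$ by $\rho$ in the coefficients $r^{-1}$ and $r^{2-p}$, changes each term by $O(hB^{1-b})=O(B^{-3b/2})$. After these changes the Coulomb terms add up to $(B^2-A^2)/(4\rho)$, and the other terms give equality in \eqref{nagy}.
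\end{proof}

\section{The radial case}

Here $v=v_\e$ is a positive radial minimizer. We first show that, away from the origin, $v$ consists of well separated shells. Then we apply \eqref{stab} to each of them.

\begin{lemma}\label{lower}
For all $r\ge0$, $\omega(r)\ge c(1+r)^{\beta-1}$.
\end{lemma}

\begin{proof}
If $p\ge14/5$, the theorem of Ruiz quoted in the introduction gives $M(1)\ge c$, because all limits of $v_\e$ are positive. The claim follows from \eqref{newton}.

Let $p<14/5$. As $\omega$ is monotone, we may assume that $r$ is large. Choose $B\asymp r^\beta$ with $\rho(0,B)=2r$, and take $z$ from Lemma \ref{test} with $A=0$. Then $z$ is supported in $[r,\infty)$ and $F_0(z)\le-cB^{1-b}$. Comparing $w$ with $(w^2+z^2)^{1/2}$ and using \eqref{glue},
$$0\le F_0(z)+\frac12\int\omega z^2\le-cB^{1-b}+\frac12\omega(r)B.$$
Thus $\omega(r)\ge cB^{-b}\ge cr^{\beta-1}$.
\end{proof}

\begin{lemma}\label{blow}
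Consider a sequence of minimizers $v$ and of points $x\to\infty$ with $v(x)^{p-2}\ge\omega(x)/2$. Then $\omega(x)\asymp x^{\beta-1}$, and a subsequence of
$$U(y)=\omega(x)^{-\frac1{p-2}}\,v\big(x+y/\sqrt{\omega(x)}\big)$$
converges in $C^2_{loc}(\R)$ to a translate of $Q$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{bounds} and Lemma \ref{lower}. In particular $T=x\sqrt{\omega(x)}\to\infty$. On $[x/2,2x]$ we have $|\omega'|=M/r^2\le C\omega(x)/x$. So, for $|y|\le T/2$,
$$U''+\frac2{T+y}U'=\big(1+O(|y|/T)\big)U-U^{p-1}.$$
By Proposition \ref{bounds} and \eqref{expo}, on this interval $U\le C$ and
$$\int U^2\le C\omega(x)^{-1/a}x^{\beta-2}\le C.$$
Hence a subsequence converges in $C^2_{loc}$ to a bounded nonnegative solution of $U''=U-U^{p-1}$, with $U(0)>0$ and $U\in L^2(\R)$. The phase portrait shows that this is a translate of $Q$.
\end{proof}

Let $\Sigma$ be the set of local maxima of $v$. The thickness of a shell of radius $r$ will be of order $\ell(r)=r^{(1-\beta)/2}$.

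\begin{lemma}\label{shells}
There are $R_1\ge1$ and $\delta\in(0,1/3)$, depending only on $p$, such that:
\begin{enumerate}
\item[(a)] If $r\in\Sigma$ and $r\ge R_1$, then
$$\e^2\le Cr^{\beta-1},\qquad v''(r)\le-c\,\omega(r)v(r),\qquad\int_{r-\ell(r)}^{r+\ell(r)}w^2\ge cr^\beta.$$
\item[(b)] If $r,r'\in\Sigma$ and $R_1\le r<r'$, then $r'\ge(1+3\delta)r$.
\item[(c)] If $r\ge2R_1$ and $d(r)=\min\{r,\dist(r,\Sigma)\}$, then
$$w(r)^2\le C\frac{r^\beta}{\ell(r)}e^{-c\,d(r)/\ell(r)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $v^{p-2}\ge\omega$. So Lemma \ref{blow} applies along any sequence of local maxima tending to infinity, and the limit is $Q$ itself. Since $Q''(0)<0$, and $r^2\omega(r)^{1/a}\ge cr^\beta$ by \eqref{expo}, (a) follows by contradiction.

If (b) fails for all $R_1$ and $\delta$, there is a sequence of minimizers with local maxima $x<x'$ such that $x\to\infty$ and $x'/x\to1$. Put $\mu=\omega(x)$ and $m=x^2\mu^{1/a}$. Then $\omega(x')/\mu\to1$. Also $\sqrt\mu(x'-x)\to\infty$, because $Q$ has a single critical point, which is nondegenerate. Fix $\xi\in C_0^\infty(\R)$ with $\int\xi'^2Q^2<(p-2)\int\xi^2Q^p$. We move mass from one bump to the other by means of
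$$\zeta(r)=\xi(\sqrt\mu(r-x))-\xi(\sqrt\mu(r-x')).$$
By minimality and \eqref{ode},
$$0\le\frac{d^2}{dt^2}\Big|_{t=0}F_\e(w+t\zeta w)=\int\big(\zeta'^2-(p-2)v^{p-2}\zeta^2\big)w^2+2D(\zeta w^2,\zeta w^2).$$
By Lemma \ref{blow}, the integral is at most $-c\mu m$, while $\int|\zeta|w^2=O(m)$ and $\int\zeta w^2=o(m)$. For $r,s$ in the support of $\zeta$ we have $\max\{r,s\}=x(1+o(1))$, so the last term is $o(m^2/x)$. But $m/x\le CM(2x)/x\le C\mu$, and we reach a contradiction.

We turn to (c). By Lemma \ref{blow}, again by contradiction, for $R_1$ large each point $t\ge R_1$ with $v(t)^{p-2}\ge\omega(t)/2$ lies within distance $C\ell(t)$ of $\Sigma$. Hence, if $d(r)/\ell(r)$ exceeds a large constant,
$$w''\ge\tfrac12\omega w\ge c\,\ell(r)^{-2}w\quad\mbox{on }[r-d(r)/2,\ r+d(r)/2].$$
On this interval $w^2\le Cr^\beta/\ell(r)$ by Proposition \ref{bounds}, and comparison with a hyperbolic cosine gives (c). If $d(r)/\ell(r)$ is below that constant, Proposition \ref{bounds} suffices.
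\end{proof}

Fix $R_0\ge2R_1$ such that $\ell(r)\le\delta r/2$ for $r\ge R_0$. When $\beta>0$ we also require $cR_0^\beta\ge1$, with $c$ as in (a). \emph{Up to the end of the proof of Proposition \ref{key} we assume $p<14/5$.} The function
$$\Phi(m)=\frac{\e^2}2m-\frac K2\int_1^m\frac{dt}{t^b}$$
is strictly convex, and has its minimum at $\bar M=(K/\e^2)^{1/b}$. By \eqref{scale} and \eqref{const}, the corresponding radius is
\begin{equation}\label{Rbar}
\bar R=\rho_*\bar M^{1+b}=\frac L{\la\e}=L\la^{-\frac{10-3p}{4(3-p)}}.
\end{equation}
Note that $\bar R^{\beta-1}\asymp\e^2$.

\begin{lemma}\label{gaps}
The set $\Sigma\cap[R_0,\infty)$ consists of points $r_0<\dots<r_n$ with
$$r_0\le C,\qquad1+3\delta\le r_k/r_{k-1}\le C,\qquad r_n\asymp\bar R.$$
In particular $n\asymp\log(1/\la)$.
\end{lemma}

\begin{proof}
By Lemma \ref{shells}, the set is finite and contained in $[R_0,C\bar R]$. It is therefore enough to prove that $y\le Cx$ whenever $R_0\le x$, $4x\le y\le\bar R$ and $(x,y)\cap\Sigma=\emptyset$.

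On $[2x,y/2]$ we have $d(r)\ge r/2$, so Lemma \ref{shells}(c) gives $M(y/2)\le M(2x)+C\le Cx^\beta$. For $r=\sqrt{xy}$, by Lemma \ref{lower} and \eqref{newton},
$$cr^{\beta-1}\le\omega(r)\le\omega(y/2)+\frac{M(y/2)}r\le Cy^{\beta-1}+\frac{Cx^\beta}r.$$
Thus $c\le(x/y)^{(1-\beta)/2}+(x/y)^{\beta/2}$, which bounds $y/x$.
\end{proof}

Put $x_k=(1+\delta)r_k$ and $M_k=M(x_k)$. For $1\le k\le n$, the interval $[x_{k-1},x_k]$ contains $[(1-\delta)r_k,(1+\delta)r_k]$, and is at distance at least $cr_k$ from $\Sigma\setminus\{r_k\}$. So Lemma \ref{shells}(c) gives
\begin{equation}\label{decay}
w(r)^2\le C\frac{r_k^\beta}{\ell(r_k)}e^{-c|r-r_k|/\ell(r_k)}\quad\mbox{on }[x_{k-1},x_k].
\end{equation}
By Lemma \ref{shells}(a), Lemma \ref{gaps} and Proposition \ref{bounds},
\begin{equation}\label{geom}
M_k\asymp r_k^\beta,\qquad1\le M_0\le C,\qquad1+c\le\frac{M_k}{M_{k-1}}\le C,\qquad M_n\asymp\bar M.
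\end{equation}
We measure the distance from the optimal configuration by $\eta_0=1$ and
$$\eta_k=\Big|\frac12\log\frac{M_k}{M_{k-1}}-s_*\Big|+\Big|\log\frac{r_k}{\rho_*M_k^{1+b}}\Big|\quad(k\ge1),\qquad\bar\eta=\Big|\log\frac{M_n}{\bar M}\Big|.$$

\begin{proposition}\label{key}
We have $\bar\eta+\sum_k\eta_k\le C$. Moreover:
\begin{enumerate}
\item[(1)] if $b<1$, then $\eta_k\le Ce^{-ck}$ and $\bar\eta\le Ce^{-cn}$;
\item[(2)] if $b=1$, then $\eta_k\le C(e^{-ck}+n^{-1/2})$ and $\bar\eta\le Cn^{-1/2}$;
\item[(3)] if $b>1$, then $\eta_k\le C(e^{-ck}+e^{-c(n-k)})$.
\end{enumerate}
If $b\le1$, then also $F_\e(w)=\Phi(\bar M)+O(1)$.
\end{proposition}

\begin{proof}
Fix $0\le j<n$ and set $P_j=\int_0^{x_j}\mathcal E\,dr+\frac K2\int_1^{M_j}t^{-b}dt$.

\medskip\noindent\emph{Lower bound.} We claim that
\begin{equation}\label{cell}
\int_{x_{k-1}}^{x_k}\mathcal E\,dr\ge G(M_{k-1},M_k,r_k)-CM_k^{-3b/2}.
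\end{equation}
On this interval $r\asymp r_k$ and $M/r+v^{p-2}\le Cr_k^{\beta-1}$. By \eqref{decay}, replacing $r$ by $r_k$ in the coefficients $r^{-1}$ and $r^{2-p}$ of $\mathcal E$ produces an error of at most
$$Cr_k^{\beta-2}\int_{x_{k-1}}^{x_k}|r-r_k|\,w^2\le Cr_k^{2\beta-2}\ell(r_k)\le CM_k^{-3b/2}.$$
The Coulomb term becomes $(M_k^2-M_{k-1}^2)/(4r_k)$. For the other two terms, take a smooth cut-off $0\le\chi\le1$ supported in $|r-r_k|\le\delta r_k$, equal to $1$ for $|r-r_k|\le\delta r_k/2$, and with $|\chi''|\le C$. We have
\begin{equation}\label{cut}
\int(\chi w)'^2=\int\chi^2w'^2-\int\chi\chi''w^2.
\end{equation}
Where $\chi\ne1$ in $[x_{k-1},x_k]$, \eqref{decay} gives $w^2\le Ce^{-c\sqrt{r_k}}$. So passing from $w$ to $\chi w$ increases those two terms by at most $Ce^{-c\sqrt{r_k}}$. Now \eqref{nagy}, with $m=M_k-M_{k-1}$, proves \eqref{cell}.

For $r\ge x_n$ we have $w^2\le Ce^{-c\sqrt r}$, and so $\int_{x_n}^\infty\mathcal E\ge-CM_n^{-3b/2}$. We sum \eqref{cell} over $k>j$ and use \eqref{stab} and \eqref{geom}. Since $\Phi(M_n)-\Phi(\bar M)\ge cM_n^{1-b}\bar\eta^2$, the result is
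\begin{equation}\label{lb}
F_\e(w)\ge P_j+\Phi(\bar M)+cX_j-CM_j^{-3b/2},
\end{equation}
where
$$X_j=M_n^{1-b}\bar\eta^2+\sum_{k>j}M_k^{1-b}\eta_k^2.$$

\medskip\noindent\emph{Upper bound.} Take any $q\ge0$ and $t_1,\dots,t_q\ge s_*$, and define $B_0=M_j$, $B_i=e^{2t_i}B_{i-1}$. Let $z_0=\chi w$, where now $\chi=1$ on $[0,(1+\delta/2)r_j]$ and $\chi=0$ beyond $x_j$. Then $\int z_0^2\le B_0$, and by \eqref{cut} and Lemma \ref{shells}(c),
$$F_0(z_0)\le\int_0^{x_j}\mathcal E\,dr+CM_j^{-3b/2}.$$
For $1\le i\le q$, let $z_i$ be given by Lemma \ref{test} for the pair $(B_{i-1},B_i)$. Observe that $D(z_0^2+\dots+z_{i-1}^2,z_i^2)\le B_{i-1}\int z_i^2/r$. We compare $w$ with $(z_0^2+\dots+z_q^2)^{1/2}$. By repeated use of \eqref{glue}, and by \eqref{Gf},
\begin{equation}\label{ub}
F_\e(w)\le P_j+\Phi(\bar M)+Y+CM_j^{-3b/2},
\end{equation}
where
$$Y=\Phi(B_q)-\Phi(\bar M)+\frac12\sum_{i=1}^q(K-f(t_i))\int_{B_{i-1}}^{B_i}\frac{dt}{t^b}.$$
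Together, \eqref{lb} and \eqref{ub} give
\begin{equation}\label{XY}
X_j\le C\big(Y+M_j^{-3b/2}\big).
\end{equation}
In general $\bar M/M_j$ is not a power of $e^{2s_*}$. It remains to put the mismatch where it costs least.

\medskip\noindent\emph{Case $b<1$.} Take $j=0$, $t_i=s_*$ for $i\ge2$, and choose $q$ and $t_1\in[s_*,2s_*)$ so that $B_q=\bar M$. Then $Y\le C$, so $X_0\le C$. This is (1), by \eqref{geom}.

The same choice gives $Y\le C$ when $b=1$. Also $|P_0|\le C$, because $x_0\le C$ and $v$, $v'$ are uniformly bounded on $[0,x_0]$ by Proposition \ref{bounds} and \eqref{ode}. So for $b\le1$ the energy estimate follows from \eqref{lb} and \eqref{ub}.

\medskip\noindent\emph{Case $b=1$.} For $j\le n/2$ we have $T=\frac12\log(\bar M/M_j)\asymp n$. Take $q=\lfloor T/s_*\rfloor$ and all $t_i=T/q=s_*+O(1/n)$. Then $Y=(K-f(T/q))T\le C/n$, so
$$X_j\le C(M_j^{-3/2}+1/n).$$
Let $j_0=O(\log n)$ be the first index with $M_{j_0}^{-3/2}\le1/n$. For $1\le k\le j_0$, the choice $j=k-1$ gives $\eta_k\le CM_{k-1}^{-3/4}$. The choice $j=j_0$ gives $\bar\eta^2+\sum_{k>j_0}\eta_k^2\le C/n$. This proves (2), and $\sum\eta_k\le C$ follows from the Cauchy-Schwarz inequality.

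\medskip\noindent\emph{Case $b>1$.} Take $j=k-1$, all $t_i=s_*$, and the least $q\ge0$ with $B_q\ge\bar M$. Then $B_q\asymp\bar M$, so $Y\le CM_n^{1-b}$. By \eqref{XY},
$$\eta_k^2\le C\big(M_k^{-1-b/2}+(M_k/M_n)^{b-1}\big),$$
which gives (3).

The bounds on $\eta_k$ in (1) and (3) are summable uniformly in $n$, and $\bar\eta\le C$ by \eqref{geom}.
\end{proof}

Since $\tau=e^{2(1+b)s_*}$, the definition of $\eta_k$ gives
\begin{equation}\label{radii}
\Big|\log\frac{r_k}{\tau r_{k-1}}\Big|\le C(\eta_k+\eta_{k-1}),\qquad
\Big|\log\frac{r_k}{\bar R\tau^{k-n}}\Big|\le C\Big(\bar\eta+\sum_{i\ge k}\eta_i\Big).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{t1}}]
By Proposition \ref{bounds}, $v_\e$ and $\phi_{v_\e}$ are uniformly bounded and decay uniformly at infinity. By elliptic estimates, a subsequence of $v_\e$ converges uniformly and in $C^2_{loc}$ to some $v\ge0$. Dominated convergence in \eqref{newton} shows that $\phi_{v_\e}\to\phi_v$, so $v$ solves \eqref{static}. Lemma \ref{lower} gives $\phi_v>0$. Hence $v\not\equiv0$, and $v>0$ by the maximum principle. The convergence therefore holds in $C^\infty_{loc}$. It also follows that $\|v_\e\|_{L^\infty}\asymp1$, which is the stated estimate for $u_\la$.

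For the limit, $M(R)\le CR^\beta$ by Proposition \ref{bounds}. The reverse bound is trivial if $\beta=0$, and follows from \eqref{geom} and Lemma \ref{gaps} otherwise. So $v\in L^2$ if and only if $\beta=0$, that is, $p\ge14/5$. If $p\le18/7$, then $\beta\ge1/2$ and $\int M^2/r^2=\infty$, so $v\notin E$. If $p>18/7$, then $v\in E$ by Ruiz's theorem.

Finally, let $p>18/7$ and let $v$ be any minimizer of $J_0|_{E_r}$, which we may take positive. If $p\ge14/5$, Proposition \ref{bounds} gives $v\in L^2$. If $p<14/5$ and $v\in L^2$, then $v$ minimizes $J_0$ on $H^1_r$, and the proof of Lemma \ref{lower} applies with $\e=0$. Its conclusion contradicts $\phi(r)\le M(\infty)/r$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t2}}]
Let $v$ be a limit as in Theorem \ref{t1}. Then $v'$ has no zero of infinite order. Indeed, at such a point all derivatives of $\phi_v=v^{p-2}+\Delta v/v$ would vanish, whereas $\Delta\phi_v=-v^2<0$. By Rolle's theorem and the $C^\infty_{loc}$ convergence, the number of critical points of $v_\e$ in $[0,R_0]$ cannot tend to infinity along any sequence $\e\to0$.

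If $p\ge14/5$, the points of $\Sigma\cap[R_0,\infty)$ have disjoint neighborhoods on each of which $\int w^2\ge c$, by Lemma \ref{shells}. As $M(\infty)\le C$, their number is bounded.

If $p<14/5$, then $\mathcal N(\la)=n+O(1)$. By \eqref{radii} and Proposition \ref{key}, $r_k\asymp\bar R\tau^{k-n}$. Taking $k=0$ we get $\tau^n\asymp\bar R$. With \eqref{Rbar}, this gives the formula for $\mathcal N(\la)$, as well as $r_k\asymp\tau^k$ and $\e r_n\asymp1/\la$. The estimates for $r_k/r_{k-1}$ follow from the first inequality in \eqref{radii}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t3}}]
By Proposition \ref{key},
$$\min_{H^1_r}I_\la=4\pi\e^{-\frac{6-p}{p-2}}\big(\Phi(\bar M)+O(1)\big).$$
If $b<1$, then $\Phi(\bar M)=-\frac b{2(1-b)}K^{1/b}\e^{2-2/b}+O(1)$. If $b=1$, then $\Phi(\bar M)=-K\log(1/\e)+O(1)$ and $\e=\la^{1/3}$. Substituting \eqref{scale} we obtain both expansions.

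Fix $i$ and put $k=n-i$, so that $\rho_i=\e r_k$. By Proposition \ref{key}, $\bar\eta$ and $\eta_k,\dots,\eta_n$ tend to $0$. Then \eqref{radii} and \eqref{Rbar} give $\la\rho_i\to L\tau^{-i}$. By Lemma \ref{blow}, \eqref{decay} and dominated convergence,
$$M_k-M_{k-1}=(1+o(1))\,\sigma r_k^2\,\omega(r_k)^{1/a}.$$
Since $\eta_k\to0$, this means $\omega(r_k)=(1+o(1))\mu_*M_k^{-b}$. Also $M_k/\bar M\to e^{-2s_*i}$ and $\bar M^{-b}=\e^2/K$. Therefore $\omega(r_k)/\e^2\to\Omega\tau^{(1-\beta)i}$, and Lemma \ref{blow} gives the limit of $u_\la(\rho_i+\cdot)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t4}}]
Let $v_\e\to v$. After a diagonal extraction, $r_k\to\bar r_k$ for every $k$. By Lemma \ref{shells}(a), each $\bar r_k$ is a nondegenerate local maximum of $v$. Conversely, the critical points of $v$ are isolated, by the proof of Theorem \ref{t2}. So each local maximum of $v$ in $(R_0,\infty)$ is strict. It is then a limit of local maxima of $v_\e$, and hence one of the $\bar r_k$.

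Letting $n\to\infty$ in Theorem \ref{t2}, we get $|\bar r_k/\bar r_{k-1}-\tau|\le Ce^{-ck}$. Thus $\bar r_k/\tau^k$ has a positive limit, which lies in $[1,\tau)$ after a shift of the index. This number depends only on $v$.

Now let $p<18/7$ and $\alpha\in[1,\tau)$. By \eqref{Rbar}, we can choose $\la\to0$ so that $\bar R=\alpha\tau^\nu$ with $\nu\in\mathbb N$. Since $\tau^n\asymp\bar R$, the integer $\nu-n$ equals a constant $l$ along a subsequence, on which we may assume that $v_\e\to v$. By \eqref{radii} and Proposition \ref{key}(1), $|\log(r_k/(\alpha\tau^{k+l}))|\le Ce^{-ck}$. The same holds for $\bar r_k$, so the number associated with $v$ is $\alpha$.
\end{proof}

\begin{remark}
The two thresholds have different origins. The condition $p<14/5$ is the one under which a shell has a stable radius, see \eqref{Gx}. The exponent $18/7$ decides where the energy is located, since a shell of mass $m$ contributes an amount of order $m^{1-b}$. The outer shells dominate if $p<18/7$, the core dominates if $p>18/7$, and all shells contribute comparably if $p=18/7$.
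\end{remark}

\section{The nonradial case}

\begin{proof}[{\bf Proof of Theorem \ref{t5}}]
Minimizers exist by \cite[Section 5]{ruiz}. After the change of variables \eqref{scale}, we must compare the radial and the unrestricted infimum of $J_\e$ on $H^1_0(B(0,T))$, where $T=R/\e\to\infty$.

As in \cite{ruiz}, we use distant copies of one bump. Fix $\psi\in C_0^\infty(\R^3)$ with $J_0(\psi)<0$; since $p<3$, the function $t^2\psi_0(tx)$ will do for any $\psi_0\ne0$ and small $t$. Then $J_\e(\psi)\le-c$ for small $\e$. Center $k^3$ translates of $\psi$ at the points of a cubic grid of spacing $T/(4k)$ in $B(0,T/2)$. If $k^3\le T$ and $T$ is large, the spacing is much larger than the support of $\psi$, and the sum has energy at most $-ck^3+Ck^6/T$. Taking $k^3$ close to a small multiple of $T$, we see that the unrestricted infimum is at most $-cT$.

Now let $v\in H^1_0(B(0,T))$ be radial, and put $X=\int|\nabla v|^2+\int\phi_vv^2$. Fix $q$ with $\max\{p,18/7\}<q<3$, and write $p=2t+(1-t)q$. The embedding $E_r\subset L^q$ and scaling give $\int|v|^q\le CX^{(2q-3)/3}$ (see \cite[proof of Theorem 1.3]{ruiz}). Also $\int v^2\le C(TX)^{1/2}$, because $|x-y|\le2T$ in the ball. By H\"older's inequality,
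$$\int|v|^p\le CT^{t/2}X^\gamma,\qquad\gamma=\frac t2+(1-t)\frac{2q-3}3<1-\frac t2.$$
Hence $J_\e(v)\ge X/4-CT^{t/2}X^\gamma\ge-CT^{\frac t{2(1-\gamma)}}$. The last exponent is less than $1$, so the radial infimum is strictly larger when $T$ is large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t6}}]
Write $g=u^2$ and let $\mathcal D(g)$ be the double integral in \eqref{weight}. For $0\le g\in L^{\frac{2N}{N+2}}$, the norm of $g$ in the dual of $D^{1,2}$ is $(\mathcal D(g)/c_N)^{1/2}$. So if $\psi\ge W$, then $\int Wg\le\|\nabla\psi\|_2(\mathcal D(g)/c_N)^{1/2}$. By monotone convergence this extends to all $g\ge0$, which proves one inequality.

For the other, assume $t^2=c_N\mathcal C(W)<\infty$, and consider
$$\mathcal K=\big\{h\in L^{\frac{2N}{N-2}}:\ h\le\psi\mbox{ for some }\psi\in D^{1,2}\mbox{ with }\|\nabla\psi\|_2\le t\big\}.$$
This set is convex, and it is closed because balls of $D^{1,2}$ are weakly compact. Suppose that $h_j=\min\{W,j\}1_{B(0,j)}$ is not in $\mathcal K$. By the Hahn-Banach theorem there is $g\in L^{\frac{2N}{N+2}}$ with $\int h_jg>\sup_{h\in\mathcal K}\int hg$. As the supremum is finite, $g\ge0$. The supremum then equals $(\mathcal C(W)\mathcal D(g))^{1/2}$, contrary to \eqref{weight}. So each $h_j$ has a majorant $\psi_j$ with $\|\nabla\psi_j\|_2\le t$, and a weak limit of the $\psi_j$ majorizes $W$.

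Let $W$ be radial and $A_k=\{2^k\le|x|<2^{k+1}\}$. Fix $0\le\chi\in C_0^\infty(\R^N\setminus\{0\})$ equal to $1$ on $A_0$. The functions $\chi(2^{-k}x)$ have supports with bounded overlap. So the majorant $\psi=\sum W_k\chi(2^{-k}x)$ shows that $\mathcal C(W)\le C\sum2^{k(N-2)}W_k^2$. Conversely, averaging a majorant over rotations gives a radial majorant $\psi$ with no larger Dirichlet integral. By the one-dimensional Sobolev inequality,
$$2^{k(N-2)}W_k^2\le2^{k(N-2)}\sup_{A_k}\psi^2\le C\int_{A_k}\Big(|\nabla\psi|^2+\frac{\psi^2}{|x|^2}\Big).$$
Summing over $k$ and using Hardy's inequality completes the proof.
\end{proof}

\end{document}
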